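\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{convention}[subsection]{Convention}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Cech}{\check C}
\newcommand{\HH}{\check H}
\newcommand{\defn}{\textbf}
\newcommand{\del}{\partial}
\newcommand{\two}{\rightrightarrows}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
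\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ab}{\mathsf{Ab}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Higher \v Cech derived functors with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the \(n\)-fold \v Cech homology of an arbitrary functor, from a finitely complete category with a comonad to a semi-abelian category, with its Barr--Beck derived functors. The two are naturally isomorphic up to degree \(n-2\). They agree up to degree \(n\), for all \(n\geq 0\), if and only if the functor is a cosheaf. These ranges are optimal, and a five-term exact sequence describes the next degree. In the presence of finite coproducts, a projective class may replace the comonad. This extends a theorem of Afsa and Van der Linden on Birkhoff reflectors and answers their question on its naturality.
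\end{abstract}

\maketitle

\section{Introduction}

The left derived functors \(L_kF\) of a non-additive functor \(F\) are defined by means of simplicial resolutions~\cite{Barr-Beck,Quillen}. Hopf's formula~\cite{Hopf} shows that for the second homology of a group a single free presentation suffices, and Brown and Ellis~\cite{Brown-Ellis} found that the higher homology groups can be read off from cubes of presentations. To such an \(n\)-cube \(P\), presenting an object \(Y\), Donadze, Inassaridze and Porter~\cite{DIP} attached a simplicial object \(U(P)\): form the \v Cech nerve in each of the \(n\) directions, then pass to the diagonal. This leads to the \(n\)-fold \v Cech homology objects
\[
    \HH^n_kF(Y)=H_kF(U(P)).
\]
The one with \(k=n\) is the \(n\)th \v Cech derived functor \(\HH_nF(Y)\).

Recently, Afsa and Van der Linden~\cite[Theorems 7.15 and 7.18]{AVdL} proved that \(\HH_nF(Y)\cong L_nF(Y)\) when \(F\) is a Birkhoff reflector of a semi-abelian category with a comonad satisfying Quillen's conditions; in their notation, \(L_nF(Y)\) is \(H_{n+1}(Y,F)\). The case \(n=1\) is due to Culot and Everaert~\cite{CE}. The proof in~\cite{AVdL} goes through higher central extensions, and is therefore tied to Birkhoff reflectors. It leaves open whether \(\HH_nF\) has an intrinsic functor structure for which the isomorphism is natural~\cite[Remark 7.17]{AVdL}.

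\emph{For which functors, and in which degrees, does \v Cech homology compute the derived functors?} We study this for any comonad on any finitely complete category~\(\C\), and for any projective class when \(\C\) also has finite coproducts. For every functor \(F\) from \(\C\) to a semi-abelian category, we construct natural transformations \(\gamma^n_k\colon L_kF\to\HH^n_kF\). Our main result, Theorem~\ref{Theorem Main}, says that they behave as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
hypothesis on \(F\) & isomorphism for & regular epimorphism for\\
\midrule
none & \(k\leq n-2\) & \(k\leq n-1\)\\
preserves covers & \(k\leq n-1\) & \(k\leq n\)\\
cosheaf & \(k\leq n\) & \(k\leq n+1\)\\
\bottomrule
\end{tabular}
\end{center}
A cosheaf is a functor that sends each cover with its kernel pair to a coequaliser diagram; when the covers are the regular epimorphisms, every left adjoint is one. The cosheaves are precisely the functors for which \(L_nF\to\HH_nF\) is invertible for all \(n\geq0\). None of the six bounds can be improved, for any \(n\geq1\) (Theorem~\ref{Theorem Sharp}). The necessity of the cosheaf condition is detected at \(n=0\). For a fixed \(n\geq 1\), Theorem~\ref{Theorem Obstruction} identifies the obstruction to gaining one more degree.

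The difficulty is that \(U(P)\) is in general projective in degree zero only, whatever the value of \(n\). Our starting point is an observation on the \(n\)-fold simplicial object of which it is the diagonal: setting some of the \(n\) indices equal to zero yields the \v Cech complex of a presentation of a \emph{projective} object. On these coordinate faces, \(F\) cannot be distinguished from its total derived functor. All remaining multidegrees have total degree at least \(n\), so that a cell count gains \(n\) degrees of connectivity. We carry this out for set-valued functors, and transfer the result by Barr's embedding theorem.

Several ingredients and special cases are known. For group-valued cosheaves, the comparison with \(n=1\) goes back to Pirashvili~\cite{Pirashvili}; see also~\cite[Chapter~2]{Inassaridze}. For groups, the independence of \(\HH^n_kF\) from the presentation is in~\cite[Section~5]{DIP}; Proposition~\ref{Proposition Homotopy} is its categorical form, and we claim no originality for the idea. The comparison in the range \(k\leq n\) was announced for the nilpotent quotients of groups in~\cite{ECM}. In sheaf theory, Beke~\cite{Beke} computes cohomology up to degree \(n\) from a different, simplicial, notion of cover of level \(n\). The bar construction of Section~\ref{section bar} is classical~\cite{Andre,Barr-Beck}, and the cell count in Section~\ref{section connectivity} follows a standard pattern; compare~\cite[Lemma~2.4]{ERW}. What we contribute is the Key Lemma~\ref{Key Lemma}, the comparison theorem for arbitrary \(F\), \(\C\) and \(n\) that follows from it, and the analysis of its boundary in Section~\ref{section boundary}.

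\subsection*{Structure of the paper}
Section~\ref{section basic} fixes the setting and explains the passage to simplicial sets. Section~\ref{section bar} describes the derived functors through a bar construction. In Section~\ref{section cech} we show that \v Cech homology is functorial and define the comparison. Section~\ref{section connectivity} contains a connectivity estimate for multisimplicial objects, from which Section~\ref{section comparison} deduces the main result. Section~\ref{section boundary} treats the first degree beyond its range.

\section{Basic concepts}\label{section basic}

\begin{definition}
A \defn{projective class} on a category \(\C\) consists of a class of objects, called \defn{projective}, and a class of morphisms, called \defn{covers}, such that:
\begin{itemize}
\item \(f\) is a cover if and only if \(\C(T,f)\) is surjective for every projective \(T\);
\item \(T\) is projective if and only if \(\C(T,f)\) is surjective for every cover \(f\);
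\item each object is the codomain of a cover with projective domain.
\end{itemize}
\end{definition}

Any comonad \(G\) induces a projective class: the projectives are the retracts of the objects \(GX\), and the counits \(GX\to X\) are covers. A regular category with enough regular projectives has a projective class whose covers are the regular epimorphisms. Quillen's conditions, as used in~\cite{AVdL}, say that these two classes coincide.

\begin{convention}\label{Convention Setting}
Throughout, \(\C\) is a finitely complete category with a projective class. So that simplicial resolutions exist, we assume either that the class is induced by a comonad or that \(\C\) has finite coproducts. The letter \(\X\) denotes a semi-abelian category~\cite{Borceux-Bourn}. Enlarging the universe if necessary, we regard \(\C\) and \(\X\) as small.
\end{convention}

\begin{definition}
Let \(F\) be a functor from \(\C\) to \(\X\) or to the category \(\Set_*\) of pointed sets. It \defn{preserves covers} if it sends covers to regular epimorphisms. It is a \defn{cosheaf} if
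\[
    F(X\times_YX)\two F(X)\to F(Y)
\]
is a coequaliser for every cover \(X\to Y\). To treat three cases at once, we say that every functor is \defn{of type \(-1\)}, that a functor which preserves covers is \defn{of type \(0\)}, and that a cosheaf is \defn{of type \(1\)}.
\end{definition}

Note that a cosheaf preserves covers.

A map of simplicial sets is \defn{\(m\)-connected} when, at all base points, it is bijective on \(\pi_k\) for \(k<m\) and surjective on \(\pi_m\); every map is \((-1)\)-connected. We identify objects with constant simplicial objects. If \(E\) is a functor on \(\C\) with values in simplicial objects and \(U\) is a simplicial object in \(\C\), we write
\[
    E[U]=\diag E(U).
\]
We use freely that the diagonal of a degree-wise weak equivalence of bisimplicial sets is a weak equivalence~\cite[Proposition IV.1.7]{GJ}.

\begin{definition}
An augmented simplicial object \(U\to Y\) in \(\C\) is \defn{acyclic} if \(\C(T,U)\to\C(T,Y)\) is a weak equivalence for every projective \(T\). It is a \defn{resolution} of \(Y\) if, in addition, each \(U_m\) is projective.
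\end{definition}

The comonadic resolution \(G^{\bullet+1}Y\to Y\) is an example~\cite{Barr-Beck}.

\begin{lemma}\label{Lemma Resolutions}
For each acyclic \(U\to Y\) there are a resolution \(Q\to Y\) and a morphism \(Q\to U\) over \(Y\). In particular, every object has a resolution.
\end{lemma}
\begin{proof}
Given a comonad, take \(Q=\diag G^{\bullet+1}U\). Then \(\C(T,Q)\to\C(T,U)\) is the diagonal of a degree-wise weak equivalence for each projective \(T\).

Given finite coproducts, use the usual inductive construction~\cite[II.4]{Quillen}. Writing \(M_m\) for the \(m\)th matching object, choose a cover \(T_m\to U_m\times_{M_mU}M_mQ\) with \(T_m\) projective, and put \(Q_m=\coprod_{[m]\twoheadrightarrow[j]}T_j\). Then \(\C(T,Q)\to\C(T,U)\) is a trivial Kan fibration.
\end{proof}

For a simplicial object \(S\) in \(\X\), we let \(H_kS\) be the homology of the Moore complex, which has \(N_kS=\bigcap_{i<k}\Ker(\del_i)\) and differential \(\del_k\). A short exact sequence of simplicial objects in \(\X\) induces a natural long exact homology sequence~\cite{EverVdL2}.

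Call \(V\colon\X\to\Set\) a \defn{test functor} if it preserves finite limits and regular epimorphisms. Since \(V(0)\) is a point, \(V\) takes values in \(\Set_*\). By Barr's embedding theorem~\cite{Barr}, the test functors on a small regular category jointly reflect isomorphisms. As they preserve equalisers and images, they are also jointly faithful and jointly reflect regular epimorphisms.

\begin{lemma}\label{Lemma Test}
Test functors preserve, and jointly reflect, coequalisers of reflexive pairs. If \(V\) is a test functor and \(S\) a simplicial object in \(\X\), then \(VS\) is a Kan complex and \(V(H_kS)\cong\pi_k(VS)\), naturally in \(S\).
\end{lemma}
\begin{proof}
Since \(\X\) is exact and Mal'tsev, the image of a reflexive graph is an effective equivalence relation, whose quotient is the coequaliser of the graph. Test functors preserve this description. Reflection follows by applying them to the comparison morphism out of the coequaliser.

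The morphisms from \(S_m\) to its horn objects are regular epimorphisms~\cite{CKP}, so \(VS\) is Kan. Let \(Z_k\leq S_k\) be the intersection of the kernels of all faces, with \(Z_0=S_0\). Let \(W\leq S_{k+1}\) be defined by the conditions \(\del_iw=0\) for \(i<k\) and \(\del_kw,\del_{k+1}w\in Z_k\). The pair \(\del_k,\del_{k+1}\colon W\two Z_k\) has the common section \(s_k\), and the kernel of its first member is \(N_{k+1}S\). By protomodularity, this kernel and \(s_k\) are jointly epimorphic. Hence the coequaliser of the pair is the cokernel of \(N_{k+1}S\to Z_k\), which is \(H_kS\). On the other hand, the coequaliser of \(VW\two VZ_k\) is by definition \(\pi_k(VS)\).
\end{proof}

\section{The bar construction}\label{section bar}

For a functor \(\Phi\colon\C\to\Set_*\) and an object \(X\), consider the pointed simplicial set
\[
    B\Phi(X)_m=\bigvee_{T_0\to\cdots\to T_m\to X}\Phi(T_0),
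\]
where the \(T_i\) are projective. The face \(\del_i\) deletes \(T_i\), using \(\Phi(T_0\to T_1)\) when \(i=0\), and the degeneracies insert identities. The maps \(\Phi(T_0\to X)\) define a natural augmentation \(\beta_X\colon B\Phi(X)\to\Phi(X)\).

\begin{lemma}\label{Lemma Bar}
For any functor \(\Phi\colon\C\to\Set_*\):
\begin{enumerate}
\item if \(X\) is projective, then \(\beta_X\) is a weak equivalence;
\item if \(U\to Y\) is acyclic, then \(B\Phi[U]\to B\Phi(Y)\) is a weak equivalence;
\item the functor \(\pi_0B\Phi\) is a cosheaf;
\item if \(\Phi\) is of type \(c\in\{-1,0,1\}\), then every \(\beta_X\) is \(c\)-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Appending \(1_X\) to a string gives an extra degeneracy.

(ii) In bar degree \(m\), the map is a wedge, indexed by the strings \(T_0\to\cdots\to T_m\), of the weak equivalences \(\Phi(T_0)\wedge\C(T_m,U)_+\to\Phi(T_0)\wedge\C(T_m,Y)_+\).

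(iii) The \v Cech nerve of a cover is acyclic. Apply (ii) to it and take \(\pi_0\).

(iv) Choose a cover \(T\to X\) with \(T\) projective. Every morphism from a projective to \(X\) factors through it, so that the first map in
\[
    \Phi(T)\to\pi_0B\Phi(X)\to\Phi(X)
\]
is surjective. If \(\Phi\) preserves covers, then the composite is surjective, and \(\beta_X\) is \(0\)-connected. Suppose that \(\Phi\) is a cosheaf, and choose a cover \(T'\to T\times_XT\) with \(T'\) projective. Since \(\Phi\) sends it to a surjection, \(\Phi(X)\) is the coequaliser of \(\Phi(T')\two\Phi(T)\). This pair is also coequalised by the map to \(\pi_0B\Phi(X)\), whence \(\pi_0\beta_X\) is bijective. As \(\Phi(X)\) is discrete, \(\beta_X\) is \(1\)-connected.
\end{proof}

By (ii), an acyclic \(U\to Y\) determines a morphism
\begin{equation}\label{Zigzag}
    b_U\colon\quad B\Phi(Y)\xleftarrow{\ \sim\ }B\Phi[U]\xrightarrow{\ \beta\ }\Phi(U)
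\end{equation}
in the pointed homotopy category, natural in \(\Phi\) and in \(U\to Y\). By (i), it is invertible when \(U\) is a resolution.

\begin{proposition}\label{Proposition Induced}
Let \(F\colon\C\to\X\) be a functor, \(Q\to Y\) a resolution, \(U\to Y'\) acyclic and \(y\colon Y\to Y'\) a morphism. There is a unique \(y_*\colon H_kF(Q)\to H_kF(U)\) such that
\begin{equation}\label{Induced}
    V(y_*)=\pi_k\bigl(b_U\circ B(VF)(y)\circ b_Q^{-1}\bigr)
\end{equation}
for every test functor \(V\). If \(g\colon Q\to U\) lies over \(y\), then \(y_*=H_kF(g)\).
\end{proposition}
\begin{proof}
Uniqueness holds by joint faithfulness, and the last claim by naturality of~\eqref{Zigzag}. In particular, \(H_kF\) inverts every morphism over \(1_Y\) between resolutions of~\(Y\).

For existence, note that \(Q\times_{Y'}U\to Y\) is acyclic: after applying \(\C(T,-)\), each of its fibres is a product of two weakly contractible simplicial sets. Lemma~\ref{Lemma Resolutions} thus gives a resolution \(Q'\) of \(Y\) with morphisms \(g_1\colon Q'\to Q\) over \(1_Y\) and \(g_2\colon Q'\to U\) over~\(y\). Then \(H_kF(g_2)\circ H_kF(g_1)^{-1}\) satisfies~\eqref{Induced}.
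\end{proof}

By~\eqref{Induced}, the morphisms \(y_*\) between the homology objects of resolutions respect identities and composition. They make
\[
    L_kF(Y)=H_kF(Q)
\]
a functor of \(Y\), the \defn{\(k\)th left derived functor} of \(F\), independent of the chosen resolutions up to canonical isomorphism. For a comonad we may take \(Q=G^{\bullet+1}Y\), so that \(L_kF\) is the Barr--Beck homology functor written \(H_{k+1}(-,F)\) in~\cite{AVdL}.

The augmentation induces \(\varepsilon\colon L_0F\to F\). At a projective object, \(\varepsilon\) is invertible and \(L_kF\) vanishes for \(k\geq1\). Since \(VL_0F\cong\pi_0B(VF)\) for every test functor \(V\), Lemmas~\ref{Lemma Test} and~\ref{Lemma Bar}(iii) give

\begin{corollary}\label{Corollary L0}
For every \(F\colon\C\to\X\), the functor \(L_0F\) is a cosheaf.\qed
\end{corollary}

\section{Higher \v Cech complexes}\label{section cech}

We identify \(n\geq0\) with the set \(\{0,\dots,n-1\}\). An \defn{\(n\)-cube} in \(\C\) is a contravariant functor \(A\mapsto P_A\) on the subsets of \(n\), so that \(P_n\) is its initial vertex and \(P_\emptyset\) its terminal vertex.

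\begin{definition}
An \defn{\(n\)-fold presentation} of \(Y\) is an \(n\)-cube \(P\) with \(P_\emptyset=Y\) such that, for each \(A\neq\emptyset\), the object \(P_A\) is projective and \(P_A\to\lim_{B\subsetneq A}P_B\) is a cover.
\end{definition}

Such cubes exist, by induction on \(|A|\). When the covers are the regular epimorphisms of a semi-abelian category, they are the \(n\)-fold projective presentations of~\cite{AVdL}, by the description of higher extensions in~\cite[Section~1]{EGoeVdL}.

The \defn{\v Cech complex} \(\Cech^n(P)\) is the \(n\)-fold simplicial object obtained by taking the \v Cech nerve in each direction of \(P\). Explicitly, in multidegree \(p=(p_0,\dots,p_{n-1})\) it is the finite limit whose generalised elements are the arrays
\[
    (x_j)_{j\in[p_0]\times\cdots\times[p_{n-1}]},\qquad x_j\in P_n,
\]
in which \(x_j\) and \(x_{j'}\) have the same image in \(P_{n\setminus\{i\}}\) whenever \(j\) and \(j'\) differ only in coordinate \(i\). The simplicial operators act by reindexing. We put
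\[
    U(P)=\diag\Cech^n(P).
\]
All entries of an array have the same image in \(Y\), which gives an augmentation \(U(P)\to Y\). For \(n=0\), the object \(U(P)\) is constant at \(Y\).

By a \defn{down-set} we mean a non-empty family of subsets of \(n\) which is closed under passing to subsets.

\begin{lemma}\label{Lemma Extension}
Let \(P\) be an \(n\)-fold presentation and \(R\) an \(n\)-cube with \(R_A\) projective for \(A\neq\emptyset\). For any down-set \(\DD\), each morphism \(R|_\DD\to P|_\DD\) extends to a morphism \(R\to P\).
\end{lemma}
\begin{proof}
Let \(A\) be minimal outside \(\DD\). The induced \(R_A\to\lim_{B\subsetneq A}P_B\) lifts to \(P_A\), which extends the morphism to \(\DD\cup\{A\}\). Repeat.
\end{proof}

A simplicial homotopy between two morphisms \(S\to S'\) of simplicial objects is a family \(h_t\colon S_m\to S'_m\), indexed by the monotone maps \(t\colon[m]\to[1]\), which satisfies \(\alpha^*h_t=h_{t\alpha}\alpha^*\) for every monotone \(\alpha\) and gives the two morphisms for constant \(t\). We say that morphisms are \defn{homotopic} when a finite chain of such homotopies connects them. Any functor preserves this relation, and so does \(E[-]\) for \(E\colon\C\to\sSet\).

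\begin{proposition}\label{Proposition Homotopy}
Let \(P\) and \(P'\) be \(n\)-fold presentations of \(Y\) and \(Y'\). Each \(y\colon Y\to Y'\) lifts to a morphism \(P\to P'\), and any two liftings induce homotopic morphisms \(U(P)\to U(P')\).
\end{proposition}
\begin{proof}
Existence is Lemma~\ref{Lemma Extension} with \(\DD=\{\emptyset\}\).

First suppose that two liftings \(\chi^0\) and \(\chi^1\) agree on the down-set \(\mathcal E_i=\{A\mid i\notin A\}\). For \(t\colon[m]\to[1]\) and an array \(x\in U(P)_m\), put
\[
    h_t(x)_j=\chi_n^{t(j_i)}(x_j).
\]
This is an array in \(U(P')_m\). Indeed, along a direction other than \(i\) a single morphism of cubes is applied, while along direction \(i\) we use that \(\chi^0_{n\setminus\{i\}}=\chi^1_{n\setminus\{i\}}\). Clearly \(\alpha^*h_t=h_{t\alpha}\alpha^*\), so \(h\) is a homotopy between \(U(\chi^0)\) and \(U(\chi^1)\).

Now let \(\phi\) and \(\psi\) be any liftings, and let \(\DD_i\) consist of the subsets of \(\{0,\dots,i-1\}\). We construct liftings \(\phi^0=\phi,\phi^1,\dots,\phi^n\) such that \(\phi^i\) agrees with \(\psi\) on \(\DD_i\). Since \(\mathcal E_i\cap\DD_{i+1}=\DD_i\), the restrictions \(\phi^i|_{\mathcal E_i}\) and \(\psi|_{\DD_{i+1}}\) glue to a morphism on \(\mathcal E_i\cup\DD_{i+1}\). Let \(\phi^{i+1}\) be an extension of it. Then \(U(\phi^i)\) and \(U(\phi^{i+1})\) are homotopic by the previous paragraph, and \(\phi^n=\psi\).
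\end{proof}

\begin{corollary}\label{Corollary Acyclic}
For any \(n\)-fold presentation \(P\) of \(Y\), the augmentation \(U(P)\to Y\) is acyclic. It is a homotopy equivalence when \(Y\) is projective.
\end{corollary}
\begin{proof}
If \(Y\) is projective, then the constant cube at \(Y\) is another presentation, and its \v Cech complex is constant. So the second claim follows from Proposition~\ref{Proposition Homotopy}.

For the first, give \(\Set\) the projective class in which all sets are projective and the covers are the surjections. For \(T\) projective in \(\C\), the cube \(\C(T,P)\) is a presentation of \(\C(T,Y)\), and \(\C(T,U(P))=U(\C(T,P))\). Apply the second claim to this cube.
\end{proof}

\begin{definition}
For \(F\colon\C\to\X\), the \defn{\(n\)-fold \v Cech homology} of \(Y\) is
\[
    \HH^n_kF(Y)=H_kF(U(P)),
\]
where \(P\) is an \(n\)-fold presentation of \(Y\). A morphism \(Y\to Y'\) acts through any of its liftings. We write \(\HH_nF=\HH^n_nF\); in particular, \(\HH_0F=F\). The \defn{comparison}
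\[
    \gamma^n_k\colon L_kF(Y)\to\HH^n_kF(Y)
\]
is the morphism \((1_Y)_*\) of Proposition~\ref{Proposition Induced} for the acyclic object \(U(P)\).
\end{definition}

Homotopic morphisms induce the same map on each \(\pi_kVF\), hence on \(H_kF\). By Proposition~\ref{Proposition Homotopy}, \(\HH^n_kF\) is therefore a functor \(\C\to\X\), independent of the presentations up to canonical isomorphism. Under the identification \(VL_kF\cong\pi_kB(VF)\) we have
\begin{equation}\label{Gamma}
    V(\gamma^n_k)=\pi_k(b_{U(P)}).
\end{equation}
Thus the naturality of~\eqref{Zigzag} makes \(\gamma^n_k\) natural both in \(Y\) and in \(F\). Note that \(\gamma^0_0=\varepsilon\).

For an \(n\)-fold simplicial object \(X\) and \(I\subseteq n\), let \(X^I\) be the \((n-|I|)\)-fold simplicial object obtained by setting \(p_i=0\) for all \(i\in I\). When \(I\neq\emptyset\) we call it a \defn{coordinate face} of \(X\).

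\begin{lemma}\label{Lemma Faces}
Let \(P\) be an \(n\)-fold presentation and \(\emptyset\neq I\subseteq n\). The cube \(P^I\) defined by \(P^I_B=P_{I\cup B}\) for \(B\subseteq n\setminus I\) is a presentation of the projective object \(P_I\), and its \v Cech complex is \(\Cech^n(P)^I\).
\end{lemma}
\begin{proof}
The last statement is clear from the description by arrays, and all vertices of \(P^I\) are projective. Let \(\emptyset\neq B\subseteq n\setminus I\), and consider a morphism \(T\to\lim_{B'\subsetneq B}P_{I\cup B'}\) with \(T\) projective. On the down-set \(\{C\subseteq I\cup B\mid B\not\subseteq C\}\), the composites \(T\to P_{I\cup C}\to P_C\) form a morphism from the constant cube at \(T\) to \(P\). Extend it by Lemma~\ref{Lemma Extension}. The component \(T\to P_{I\cup B}\) lifts the given morphism, so \(P_{I\cup B}\) covers the limit.
\end{proof}

\section{A connectivity estimate}\label{section connectivity}

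Recall that a map of CW complexes is \(m\)-connected if and only if it factors as an inclusion obtained by attaching cells of dimension greater than \(m\), followed by a weak equivalence. Such maps are closed under composition and under homotopy cobase change.

\begin{proposition}\label{Proposition Connectivity}
Let \(f\colon X\to X'\) be a morphism of \(n\)-fold simplicial objects in \(\sSet\), and \(c\geq-1\). Suppose that
\begin{enumerate}
\item \(f_p\colon X_p\to X'_p\) is \(c\)-connected for each multidegree \(p\);
\item \(\diag X^I\to\diag X'^I\) is a weak equivalence for each \(\emptyset\neq I\subseteq n\).
\end{enumerate}
Then \(\diag X\to\diag X'\) is \((n+c)\)-connected. Here the diagonals are taken over all simplicial directions.
\end{proposition}
\begin{proof}
We may assume that \(n\geq1\), and we replace simplicial sets by their geometric realisations. Let \(\|X\|\) be the fat realisation of \(X\), obtained by gluing the spaces
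\[
    X_p\times\Delta^{p_0}\times\cdots\times\Delta^{p_{n-1}}
\]
along the face operators only. There is a natural weak equivalence \(\|X\|\to\diag X\): apply~\cite[Proposition~A.1]{Segal} in one direction at a time.

The pieces with \(p_i=0\) form a subcomplex \(\|X^{\{i\}}\|\) of \(\|X\|\), and
\[
    \bigcap_{i\in I}\|X^{\{i\}}\|=\|X^I\|.
\]
Let \(A_{n-1}\) be the union of these \(n\) subcomplexes, and define \(A'_{n-1}\) similarly. By (ii), \(f\) is a weak equivalence on each of the intersections. By the gluing lemma and induction on the number of subcomplexes, \(A_{n-1}\to A'_{n-1}\) is a weak equivalence.

The remaining pieces have \(p_i\geq1\) for all \(i\), and hence \(\sum_i p_i\geq n\). For \(m\geq n\), let \(A_m\) be obtained from \(A_{m-1}\) by adding those with \(\sum_ip_i=m\). A product of simplices being a disc, we have
\[
    A_m=A_{m-1}\cup_{Z\times S^{m-1}}(Z\times D^m),
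\]
where \(Z\) is the disjoint union of the relevant \(X_p\). Define \(A'_m\) and \(Z'\) likewise. Assuming that \(A_{m-1}\to A'_{m-1}\) is \((n+c)\)-connected, we factor \(A_m\to A'_m\) as
\[
    A_m\to A'_{m-1}\cup_{Z\times S^{m-1}}(Z\times D^m)\to A'_{m-1}\cup_{Z'\times S^{m-1}}(Z'\times D^m).
\]
The first map is a homotopy cobase change of \(A_{m-1}\to A'_{m-1}\), so it is \((n+c)\)-connected. For the second, (i) allows us to replace \(Z'\) by a weakly equivalent complex obtained from \(Z\) by attaching cells of dimension greater than \(c\). By the gluing lemma, this does not affect the weak homotopy type of the target. The second map then attaches cells of dimension greater than \(c+m\geq c+n\), so it is \((n+c)\)-connected as well.

Thus every \(A_m\to A'_m\) is \((n+c)\)-connected, and so is their union \(\|X\|\to\|X'\|\).
\end{proof}

\section{Comparison in \v Cech homology}\label{section comparison}

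\subsection{A key lemma}
We apply Proposition~\ref{Proposition Connectivity} to \v Cech complexes, whose coordinate faces were described in Lemma~\ref{Lemma Faces}.

\begin{lemma}[Key Lemma]\label{Key Lemma}
Let \(\theta\colon E\to E'\) be a natural transformation between functors \(\C\to\sSet\) which is a weak equivalence at each projective object and \(c\)-connected at each object, where \(c\geq-1\). For every \(n\)-fold presentation \(P\), the map
\[
    E[U(P)]\to E'[U(P)]
\]
is \((n+c)\)-connected.
\end{lemma}
\begin{proof}
The morphism \(E(\Cech^n(P))\to E'(\Cech^n(P))\) satisfies condition (i) of Proposition~\ref{Proposition Connectivity}. By Lemma~\ref{Lemma Faces}, the map in condition (ii) is \(E[U(P^I)]\to E'[U(P^I)]\). Since \(P_I\) is projective, \(U(P^I)\to P_I\) is a homotopy equivalence by Corollary~\ref{Corollary Acyclic}. Hence so are
\[
    E[U(P^I)]\to E(P_I)\qquad\text{and}\qquad E'[U(P^I)]\to E'(P_I).
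\]
As \(\theta_{P_I}\) is a weak equivalence, condition (ii) holds.
\end{proof}

\subsection{The main result}
Lemma~\ref{Lemma Bar}(i) and (iv) say that the Key Lemma applies to \(\beta\colon B\Phi\to\Phi\). This proves a comparison of homotopy types.

\begin{theorem}\label{Theorem Sets}
If \(\Phi\colon\C\to\Set_*\) is of type \(c\in\{-1,0,1\}\) and \(P\) is an \(n\)-fold presentation of \(Y\), then \(b_{U(P)}\colon B\Phi(Y)\to\Phi(U(P))\) is \((n+c)\)-connected.\qed
\end{theorem}

For a cosheaf \(\Phi\), the simplicial set \(\Phi(U(P))\) thus has the same homotopy \(n\)-type as \(\Phi(Q)\), for any resolution \(Q\) of \(Y\).

\begin{theorem}\label{Theorem Main}
Let \(\C\) be a finitely complete category, equipped either with a comonad, or with finite coproducts and a projective class. Let \(F\) be any functor from \(\C\) to a semi-abelian category. For all \(n\geq0\), the natural transformations
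\[
    \gamma^n_k\colon L_kF\to\HH^n_kF\qquad(k\geq0)
\]
have the following properties.
\begin{enumerate}
\item \(\gamma^n_k\) is an isomorphism for \(k\leq n-2\) and a regular epimorphism for \(k=n-1\).
\item If \(F\) preserves covers, then \(\gamma^n_k\) is an isomorphism for \(k\leq n-1\) and a regular epimorphism for \(k=n\).
\item If \(F\) is a cosheaf, then \(\gamma^n_k\) is an isomorphism for \(k\leq n\) and a regular epimorphism for \(k=n+1\).
\end{enumerate}
Moreover, \(\gamma^n_n\colon L_nF\to\HH_nF\) is an isomorphism for all \(n\geq0\) if and only if \(F\) is a cosheaf, and a regular epimorphism for all \(n\geq0\) if and only if \(F\) preserves covers.
\end{theorem}
\begin{proof}
Let \(F\) be of type \(c\). For each test functor \(V\), the composite \(VF\) is of type \(c\) by Lemma~\ref{Lemma Test}. By~\eqref{Gamma} and Theorem~\ref{Theorem Sets}, the map \(V(\gamma^n_k)\) is bijective for \(k<n+c\) and surjective for \(k=n+c\). Test functors jointly reflect isomorphisms and regular epimorphisms, whence (i), (ii) and (iii).

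For the converses, recall that \(\gamma^0_0=\varepsilon\colon L_0F\to F\), where \(L_0F\) is a cosheaf by Corollary~\ref{Corollary L0}. If \(\varepsilon\) is invertible, then \(F\) is a cosheaf. If \(\varepsilon\) is a regular epimorphism and \(f\colon X\to Y\) is a cover, then \(F(f)\circ\varepsilon_X=\varepsilon_Y\circ L_0F(f)\) is a regular epimorphism, and so is \(F(f)\).
\end{proof}

In particular, every derived functor is a \v Cech homology functor. Indeed, \(F\) and \(L_0F\) agree on projectives and so have the same derived functors, whence
\[
    L_kF\cong\HH^{k+2}_kF\qquad\text{and}\qquad L_kF\cong\HH_k(L_0F)
\]
for any \(F\). For a Birkhoff reflector, we can determine the \v Cech homology in all degrees.

\begin{corollary}\label{Corollary Birkhoff}
Let \(F\) be a Birkhoff reflector of a semi-abelian category with enough projectives. Then there are natural isomorphisms
\[
    \HH^n_kF\cong\begin{cases}L_kF&\text{if \(k\leq n\),}\\0&\text{if \(k>n\).}\end{cases}
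\]
\end{corollary}
\begin{proof}
The covers are the regular epimorphisms and \(F\) is a left adjoint, so \(F\) is a cosheaf and Theorem~\ref{Theorem Main}(iii) applies. The vanishing is clear for \(n=0\), and for \(n\geq1\) it is contained in~\cite[Proposition~5.7 and Theorem~6.2]{AVdL}: the object \(F(\Cech^n(P))\) is the nerve of an \(n\)-fold groupoid, and the diagonal of such a nerve has no homology above degree \(n\).
\end{proof}

For \(k=n\), and in the presence of a comonad satisfying Quillen's conditions, this recovers~\cite[Theorem~7.18]{AVdL}. Here \(\HH_nF\) acts on morphisms by lifting them to presentations, so the naturality answers the question in~\cite[Remark~7.17]{AVdL}.

\begin{example}
Theorem~\ref{Theorem Main}(iii) applies to any functor from a variety of algebras to a semi-abelian category which preserves reflexive coequalisers. Examples are the group completion of monoids, and the symmetric and exterior powers of modules over a commutative ring. Another is the functor \(X\mapsto\Omega_{X/A}\otimes_XM\) on commutative \(A\)-algebras over \(B\), for a \(B\)-module \(M\). Its \(n\)-fold \v Cech homology at \(B\) is thus the Andr\'e--Quillen homology \(D_k(B/A;M)\) for \(k\leq n\).
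\end{example}

\section{The boundary of the range}\label{section boundary}

\subsection{The first obstruction}
In the first degree where Theorem~\ref{Theorem Main} gives no isomorphism, the defect is itself measured by a \v Cech derived functor.

\begin{theorem}\label{Theorem Obstruction}
Let \(F\colon\C\to\X\) be a functor and \(n\geq1\). Define \(m\) and \(D\colon\C\to\X\) in any of the following situations.
\begin{enumerate}
\item The image of \(\varepsilon\colon L_0F\to F\) is normal, as is automatic when \(\X\) is abelian; \(m=n-1\) and \(D=\Coker(\varepsilon)\).
\item \(F\) preserves covers; \(m=n\) and \(D=\Ker(\varepsilon)\).
\item \(F\) is a cosheaf and the projective class is induced by a comonad; \(m=n+1\) and \(D=L_1F\).
\end{enumerate}
Then there is an exact sequence
\[
    L_{m+1}F\xrightarrow{\gamma^n_{m+1}}\HH^n_{m+1}F\to\HH_nD\to L_mF\xrightarrow{\gamma^n_m}\HH^n_mF\to0.
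\]
Hence \(\HH_nD(Y)=0\) if and only if, at \(Y\), the morphism \(\gamma^n_m\) is invertible and \(\gamma^n_{m+1}\) is a regular epimorphism.
\end{theorem}
\begin{proof}
In each case \(\gamma^n_m\) is a regular epimorphism by Theorem~\ref{Theorem Main}. Write \(U=U(P)\) for an \(n\)-fold presentation \(P\) of \(Y\).

(i) Let \(F'\) be the image of \(\varepsilon\). It preserves covers, being a regular quotient of \(L_0F\), and it agrees with \(F\) on projectives. Evaluating \(0\to F'\to F\to D\to0\) at \(U\) gives the exact sequence
\[
    \HH^n_{m+1}F'\to\HH^n_{m+1}F\to\HH_nD\to\HH^n_mF'\to\HH^n_mF.
\]
By Theorem~\ref{Theorem Main}(ii), the first term is a regular quotient of \(L_{m+1}F'=L_{m+1}F\), and the fourth is \(L_mF\). We conclude by naturality of \(\gamma\) in the functor.

(ii) Put \(F'=L_0F\). The short exact sequence \(0\to D\to F'\to F\to0\) yields the same display, now with \(m=n\). We conclude in the same way by Theorem~\ref{Theorem Main}(iii).

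(iii) Let \(E(X)\) be the kernel of the degree-wise regular epimorphism \(F(G^{\bullet+1}X)\to F(X)\). Since \(\varepsilon\) is invertible, \(H_0E=0\), while \(H_qE\cong L_qF\) for \(q\geq1\). With the resolution \(Q=\diag G^{\bullet+1}U\), we have a short exact sequence
\[
    0\to E[U]\to F(Q)\to F(U)\to0
\]
whose right-hand morphism induces \(\gamma\), by Proposition~\ref{Proposition Induced}. It remains to show that \(H_{n+1}E[U]\cong\HH_n(L_1F)(Y)\).

Let \(\Pi E(X)_q\) be the kernel of the last-vertex morphism \(E(X)_{q+1}\to E(X)_0\). With the faces \(\del_0,\dots,\del_q\) and the corresponding degeneracies, this is a simplicial object, and \(\del_{q+1}\) defines a morphism \(\Pi E(X)\to E(X)\). A test functor \(V\) turns it into the path fibration of the connected Kan complex \(VE(X)\), which is surjective and has a contractible domain. We obtain a short exact sequence
\[
    0\to\Omega E\to\Pi E\to E\to0
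\]
in which all \(\Pi E(X)\), as well as \(\Pi E[U]\), have trivial homology. Therefore \(H_0\Omega E\cong L_1F\) and \(H_{n+1}E[U]\cong H_n\Omega E[U]\).

Now \(V\) sends the natural projection \(\Omega E\to H_0\Omega E\cong L_1F\) to the map from a simplicial set to its set of components, which is \(1\)-connected. At a projective \(T\) this map is a weak equivalence, because \(VE(T)\), and hence \(V\Omega E(T)\), is contractible. By the Key Lemma, \(V\Omega E[U]\to VL_1F(U)\) is \((n+1)\)-connected. This holds for all \(V\), so that \(H_n\Omega E[U]\to H_nL_1F(U)=\HH_n(L_1F)(Y)\) is an isomorphism.
\end{proof}

Combining (iii) with the vanishing in Corollary~\ref{Corollary Birkhoff}, we find that the higher homology of a Birkhoff reflector is \v Cech-derived from its Schur multiplier.

\begin{corollary}
Let \(F\) be a Birkhoff reflector of a semi-abelian category with a comonad satisfying Quillen's conditions. Then \(H_{n+2}(-,F)\cong\HH_n\bigl(H_2(-,F)\bigr)\) for all \(n\geq1\).\qed
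\end{corollary}

\subsection{Case study: additive functors}
In the additive case, \v Cech homology can be computed by hand.

\begin{proposition}\label{Proposition Additive}
Let \(\C\) be an abelian category with enough projectives, \(F\colon\C\to\Ab\) an additive functor and \(n\geq1\). Let
\[
    0\to C_n\to C_{n-1}\to\cdots\to C_0\to Y\to0
\]
be exact, with \(C_0,\dots,C_{n-1}\) projective. Then \(\HH^n_kF(Y)\cong H_kF(C)\) for all \(k\). In particular, \(\HH_nF(Y)\) is the value at \(Y\) of the \(n\)th left satellite of \(F\).
\end{proposition}
\begin{proof}
Any two such complexes \(C\) are chain homotopy equivalent, so it suffices to treat one. Let \(P\) be an \(n\)-fold presentation of \(Y\), and for \(I\subseteq n\) put
\[
    R_I=\bigcap_{i\in I}\Ker(P_n\to P_{n\setminus\{i\}}),\qquad R_\emptyset=P_n.
\]
The normalised \v Cech nerve of a morphism consists of its domain in degree zero and its kernel in degree one. Hence the total complex \(C\) of the \(n\)-fold normalisation of \(\Cech^n(P)\) has \(C_k=\bigoplus_{|I|=k}R_I\). By the Eilenberg--Zilber theorem~\cite{Dold-Puppe}, it is chain homotopy equivalent to the Moore complex of \(U(P)\). So \(H_kF(C)\cong\HH^n_kF(Y)\), and \(C\to Y\to 0\) is exact by Corollary~\ref{Corollary Acyclic}.

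We show that \(R_I\) is projective for \(I\neq n\), by induction on \(|I|\). The same construction, applied to the presentation \(P^{n\setminus I}\) of Lemma~\ref{Lemma Faces}, gives an exact sequence \(0\to R_I\to\cdots\to R_\emptyset\to P_{n\setminus I}\to0\). All terms other than \(R_I\) are projective, so the sequence splits and \(R_I\) is projective too.
\end{proof}

\begin{remark}
If \(\C=\Ab\), then \(C_n\) is projective as well. Thus \(\HH_nF(Y)\cong L_nF(Y)\) for all \(n\geq1\) and every additive \(F\), right exact or not. The value \(n=0\) can therefore not be omitted from the characterisation of cosheaves in Theorem~\ref{Theorem Main}.
\end{remark}

\subsection{Optimality}
Our examples use a well-known property of cosimplicial sets, of which we include a proof.

\begin{lemma}\label{Lemma Cosimplicial}
Let \(Z\) be a cosimplicial set, \(Z^{-1}\) the equaliser of \(d^0,d^1\colon Z^0\to Z^1\), and \(M\) an abelian group. The simplicial abelian group \(M^Z\) has \(H_0=M^{Z^{-1}}\) and no homology in positive degrees.
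\end{lemma}
\begin{proof}
Its homology is that of \(\operatorname{Hom}(N,M)\), where \(N^q=\ZZ[Z^q]/\sum_{i\geq1}d^i\ZZ[Z^{q-1}]\), with differential \(d^0\). The group \(N^q\) is free on the elements which lie in the image of no \(d^i\) with \(i\geq1\).

Call \(z\) \emph{primitive} if it is not in \(Z^{-1}\) and not in the image of any coface. Then \(d^0z\) is a basis element if and only if \(z\) is primitive. Indeed, necessity follows from \(d^0d^i=d^{i+1}d^0\) and the definition of \(Z^{-1}\). Conversely, suppose that \(d^0z=d^iw\) with \(i\geq1\), and apply \(s^0\). For \(i\geq2\) we get \(z=d^{i-1}s^0w\). For \(i=1\) we get \(w=z\), so that either \(z\in Z^{-1}\), or \(z\) has positive degree and \(z=s^1d^1z=s^1d^0z=d^0s^0z\).

Since \(d^0\) is injective, \(N\) is the direct sum of \(\ZZ[Z^{-1}]\), in degree zero, and the contractible complexes \(\ZZ z\to\ZZ d^0z\) for \(z\) primitive.
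\end{proof}

\begin{theorem}\label{Theorem Sharp}
Let \(\C\) be the category of finite modules over \(\Lambda=\ZZ/4\), with the free module comonad, and let \(Y=\ZZ/2\). For each \(c\in\{-1,0,1\}\) there are functors \(F_c,F'_c\colon\C\to\Ab\) of type \(c\) such that, at \(Y\) and for every \(n\geq1\),
\begin{enumerate}
\item \(\gamma^n_{n+c}\) is not injective for \(F_c\);
\item \(\gamma^n_{n+c+1}\) is not surjective for \(F'_c\).
\end{enumerate}
Hence all six bounds in Theorem~\ref{Theorem Main} are optimal.
\end{theorem}
\begin{proof}
(i) The additive functors
\[
    F_{-1}(M)=\{x\in M\mid2x=0\},\qquad F_0(M)=2M,\qquad F_1(M)=M/2M
\]
have the required types. Each sends the resolution \(\cdots\xrightarrow{2}\Lambda\xrightarrow{2}\Lambda\) of \(Y\) to a complex of copies of \(\ZZ/2\) with zero differentials. So \(L_kF_c(Y)=\ZZ/2\) for all \(k\geq0\). In Proposition~\ref{Proposition Additive} we may take
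\[
    C=(2\Lambda\hookrightarrow\Lambda\xrightarrow{2}\cdots\xrightarrow{2}\Lambda),
\]
with \(2\Lambda\) in degree \(n\). Now \(F_{-1}\) inverts the inclusion, \(F_0(2\Lambda)=0\), and \(C_{n+1}=0\). Thus \(\HH^n_{n+c}F_c(Y)=0\) in all three cases.

(ii) For any \(F\colon\C\to\Ab\), put
\[
    JF(X)=\prod_WF(W)^{\C(X,W)},
\]
where \(W\) runs through a skeleton of \(\C\). Sending \(x\) to the family of all \(F(w)(x)\), for \(w\colon X\to W\), embeds \(F\) into \(JF\). Apply Lemma~\ref{Lemma Cosimplicial} to the cosimplicial sets \(\C(S,W)\), for \(S\) a simplicial object in \(\C\). It shows that \(H_kJF(S)=0\) for \(k\geq1\) and, when \(S\) is the \v Cech nerve of a surjection, that \(JF\) is a cosheaf. In particular,
\begin{equation}\label{Shift}
    H_{k+1}(JF/F)(S)\cong H_kF(S)\qquad(k\geq1).
\end{equation}

Define \(F'_{-1}=F_{-1}/F_0\), and \(F'_{c+1}=JF'_c/F'_c\) for \(c\in\{-1,0\}\). The functor \(F'_0\) preserves covers, being a quotient of a cosheaf. To see that \(F'_1\) is a cosheaf, let \(S\to X\) be the \v Cech nerve of a cover, and compare the exact sequence
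\[
    H_0F'_0(S)\to H_0JF'_0(S)\to H_0F'_1(S)\to0
\]
with \(F'_0(X)\to JF'_0(X)\to F'_1(X)\to0\). The first comparison map is surjective and the second is bijective, so the third is bijective.

Finally, \(F'_{-1}\) is additive, vanishes on projectives, and sends \(2\Lambda\) to \(\ZZ/2\). Hence \(L_nF'_{-1}(Y)=0\), whereas \(\HH_nF'_{-1}(Y)=\ZZ/2\) by Proposition~\ref{Proposition Additive}. Applying~\eqref{Shift} to a resolution of \(Y\) and to \(U(P)\), we obtain
\[
    L_{n+c+1}F'_c(Y)=0\qquad\text{and}\qquad\HH^n_{n+c+1}F'_c(Y)\cong\ZZ/2
\]
for each \(c\in\{-1,0,1\}\).
\end{proof}

\end{document}
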